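# Symplectic fillings of small Seifert 3-manifolds: the optimal range $b\ge 3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Park proved that every minimal symplectic filling of a small Seifert 3-manifold with central weight $-b\le -4$ is obtained from the minimal resolution by rational blowdowns. We prove this for all $b\ge3$, which is the best possible bound. In the same range we classify the minimal fillings without repetition and show that all of them are Milnor fibres.

## 1. Introduction

Let $\Gamma$ be a negative definite star-shaped graph with central weight $-b$ and $n$ legs, given by continued fractions $\alpha_i/\beta_i=[b_{i1},\dots,b_{ir_i}]$ with $b_{ij}\ge2$. The plumbing $P$ of spheres along $\Gamma$ is the standard resolution of a weighted homogeneous surface singularity. Its boundary $Y=Y(-b;(\alpha_1,\beta_1),\dots,(\alpha_n,\beta_n))$ carries the canonical contact structure.

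A *filling* is a strong symplectic filling of this contact manifold, and *equivalent* means symplectic deformation equivalent. A *rational blowdown* replaces a convex neighbourhood of a linear or star-shaped configuration of symplectic spheres by a Milnor fibre of the corresponding singularity that is a rational homology ball [Sy, SSW, GS]. As in [CP1, CP2], a filling $W$ is *obtained by rational blowdowns* if there are minimal fillings $P=W_0,W_1,\dots,W_m=W$, each of which is, up to deformation, a rational blowdown of the previous one.

### Previous results

* For quotient singularities, the minimal fillings are classified [Li, BOn, PPSU], are Milnor fibres [NP, PPSU], and are obtained by rational blowdowns [BOz, CP0].
* For $n=3$ and $b\ge4$, Choi and Park [CP1], building on Starkston [St1, St2], listed the minimal fillings by curve configurations and showed that they are obtained by rational blowdowns.
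* For $b\ge n+2$, it is shown in [CP2] that a minimal filling is obtained by rational blowdowns exactly when its line arrangement has at most one point of multiplicity $\ge3$, and that such fillings are Milnor fibres. This condition always holds if $b\ge n+3$, or if $n=3$ and $b=5$.
* Plamenevskaya and Starkston [PS] found fillings with $b=n+1$ and $n$ large that are not Milnor fibres, relative to boundary data. They also showed that all minimal fillings are Milnor fibres for certain graphs with $b\ge n+1$ whose legs consist of $(-2)$-vertices.

The results of [St1, St2, CP1, CP2] use a cap containing a sphere of square $+1$, whose construction requires $b\ge n+1$. For $n=b=3$, the existence of rational homology ball fillings is understood [BS, EOT], but I know of no general result on all minimal fillings.

### New results

**Theorem A.** *Let $n=3$ and $b\ge3$.*

1. *There is an explicit finite set of weighted graphs, called diagrams (Definition 3.1), with an action of $\operatorname{Aut}\Gamma$. Each diagram $\Phi$ defines a minimal filling $W_\Phi$, and every minimal filling is equivalent to some $W_\Phi$. The following are equivalent:*
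   * *$W_\Phi$ and $W_\Psi$ are equivalent;*
   * *they are homeomorphic by an orientation-preserving map;*
   * *$\Phi$ and $\Psi$ lie in the same orbit.*
2. *Every minimal filling is equivalent to a Milnor fibre of the weighted homogeneous singularity with graph $\Gamma$.*
3. *Every minimal filling is obtained from the minimal resolution by rational blowdowns.*

The main new case is $b=3$. For $b\ge4$, the criterion in (1) is also new to my knowledge, as is (2) for $b=4$. The proof treats all $b\geq 3$ at once and does not use [CP1] or [BOz].

**The bound cannot be lowered.** The singularity $x^2+y^3+z^{11}=0$ has $b=2$ and legs $[2]$, $[2,2]$, $[2,2,2,2,3]$. Its minimal resolution has $b_2=9$, and its unique Milnor fibre has $b_2=20$. Both are minimal fillings, and rational blowdowns decrease $b_2$. So (2) and (3) both fail for this manifold. We do not determine which individual manifolds with $b=2$ satisfy them.

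As a by-product, we remove the hypothesis on the line arrangement from the statement in [CP2] that fillings are Milnor fibres. By [PS], $n+2$ cannot be replaced by $n+1$, at least relative to boundary data.

**Theorem B.** *If $b\ge n+2$, then every minimal filling of $Y$ is equivalent to a Milnor fibre of every weighted homogeneous singularity with graph $\Gamma$.*

We use a cap whose central sphere has square $0$. The capped filling is then ruled with three disjoint sections, and these sections determine a blow-down to $\mathbb P^1\times\mathbb P^1$. Pruning the singular fibres reveals a rational homology ball in every minimal filling other than $P$. The capping method goes back to McDuff and Lisca. The idea of finding one filling inside another by blowing down the cap is taken from [CP1].

## 2. Pairs, fillings and Milnor fibres

A *divisor* in a closed symplectic 4-manifold is a finite union of labelled embedded symplectic spheres that meet positively and transversally, with no triple points. We consider pairs $(X,D)$ up to deformation. A projective surface with a simple normal crossing divisor of rational curves defines such a class, which we call a *complex pair*.

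We use two standard constructions.

**(S1) Operations on pairs.** A divisor can be made $\omega$-orthogonal and then has a standard neighbourhood. This also holds in one-parameter families [Go, FMZ]. Hence the following operations are well defined on deformation classes:

* blowing up a node or a smooth point of the divisor and adding the exceptional sphere, and the inverse of this;
* forgetting a component;
* adding a parallel copy of a component of square $0$.

They can be performed in any neighbourhood of the divisor. For complex pairs they agree with the holomorphic operations, a parallel copy of a fibre of a ruling being a nearby fibre.

**(S2) Caps.** A *star* is a divisor consisting of a sphere $F$ of square $d\ge0$ and at least one *arm*. The arms are disjoint negative definite chains, and the $i$-th arm meets $F$ only at one point $p_i$ of its first component. If its squares are $-a_{i1},\dots,-a_{i\ell_i}$, put
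$$\rho_i=\frac1{[a_{i1},\dots,a_{i\ell_i}]}>0,\qquad \delta=d\,p_0+\sum\rho_ip_i,\qquad V_\delta=\operatorname{Spec}\bigoplus_{k\ge0}H^0(\mathbb P^1,\lfloor k\delta\rfloor),$$
where $p_0$ is any point. By [Pi1], $V_\delta$ is weighted homogeneous with
$$b=d+\sum\lceil\rho_i\rceil,\qquad \beta_i/\alpha_i=\lceil\rho_i\rceil-\rho_i .$$
An integer $\rho_i$ gives an empty leg. Varying the $p_i$ gives all weighted homogeneous singularities with this graph.

If $D$ is a star, then $(X,D)$ determines a filling $W(X,D)$ of the link of $V_\delta$, as follows. Each arm has a toric neighbourhood whose moment image is a truncated wedge [Sy]. Restoring the corners gives a symplectic orbifold $Z$ in which $F$ has normal degree $\deg\delta>0$. A small tubular neighbourhood of $F$ is concave. Its boundary has the invariant contact structure transverse to the Seifert fibres, which is the canonical one. Its complement is $W(X,D)$.

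This construction works in families and changes $X$ only in an arbitrarily small neighbourhood of $D$. For a complex pair, $Z$ is, up to deformation, the Kähler orbifold obtained by contracting the arms.

Conversely, every filling arises in this way, for any prescribed star with the right invariants. One collapses the Seifert fibres of the boundary by a symplectic cut [Le] and truncates the wedges. After a deformation we have $X=N\cup W(X,D)$, where $N$ is a concave regular neighbourhood of $D$. The link is a rational homology sphere, so the components of $D$ are linearly independent and
$$b_2(W(X,D))=b_2(X)-\#\{\text{components of }D\}.$$

The next lemma is an instance of Pinkham's smoothings of negative weight [Pi2]; compare [SSW].

**Lemma 2.1.** *Let $X$ be a rational surface and let $D\subset X$ be a star that meets every curve in $X$. Then $W(X,D)$ is equivalent to a Milnor fibre of $V_\delta$.*

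*Proof.* Contract the arms to obtain $Z$. On $Z$ the curve $F$ has positive square and meets every curve, so it is ample. For $k\ge1$ there is an exact sequence
$$0\to\mathcal O_Z((k-1)F)\to\mathcal O_Z(kF)\to\mathcal O_{\mathbb P^1}(\lfloor k\delta\rfloor)\to0 .$$
Since $H^1(\mathcal O_Z)=0$ and $\deg\lfloor k\delta\rfloor\ge0$, induction gives $H^1(\mathcal O_Z(kF))=0$ for all $k\ge0$.

Let $R=\bigoplus_kH^0(\mathcal O_Z(kF))$, and let $t\in R_1$ define $F$. By the vanishing, $\operatorname{Spec}R/tR=V_\delta$. So $t\colon\operatorname{Spec}R\to\mathbb C$ is a smoothing of $V_\delta$ with general fibre $Z\setminus F$.

It remains to compare the symplectic structures. Choose a positively curved metric on the orbifold line bundle $\mathcal O(F)$, and let $h$ be the dual squared norm on $\operatorname{Spec}R$. Let $r$ be the squared Euclidean norm in a weighted homogeneous embedding. Away from the vertex, the functions $h_s=(1-s)r+sh$ are strictly plurisubharmonic and have positive derivative along the $\mathbb R_+$-orbits. Hence $\{h_s=1\}$ is transverse to $\{t=0\}$, and therefore to $\{t=\epsilon\}$ for small $\epsilon>0$ and all $s\in[0,1]$.

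The Stein domains $\{t=\epsilon,\ h_s\le1\}$ thus deform the Milnor fibre to $\{\|t\|\ge\epsilon\}\subset Z$, the complement of a tubular neighbourhood of $F$. Interpolating between $h$ and $\log h$ deforms its symplectic form to the Kähler form of $Z$. ∎

## 3. Diagrams

In Sections 3–5, a *star of type* $\rho=(\rho_1,\rho_2,\rho_3)$ has $F^2=0$ and three arms satisfying
$$a_{i1}\ge1,\qquad a_{ij}\ge2\quad(j\ge2).$$
Every triple of positive rationals determines exactly one such set of weights. The manifold in Theorem A arises from
$$\rho=\Big(b-2-\frac{\beta_1}{\alpha_1},\ 1-\frac{\beta_2}{\alpha_2},\ 1-\frac{\beta_3}{\alpha_3}\Big).\tag{3.1}$$
This is where $b\ge3$ is used. Write $S_i$ for the first component of the $i$-th arm. The rest of that arm, which may be empty, is the *tail* $T_i$.

**Definition 3.1.** In $\mathbb P^1\times\mathbb P^1$ take a *grid* consisting of three horizontal lines $S_1,S_2,S_3$ and vertical lines $F,G_1,\dots,G_s$. Blow up repeatedly at points lying over $\bigcup G_l$, at least once over each $G_l$. Let $X$ be the resulting surface and $\Delta$ the reduced total transform of the grid. Suppose that

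* $\Delta$ contains a star $D$ of type $\rho$ with centre $F$, whose arms begin with $S_1,S_2,S_3$;
* every other component of $\Delta$ is a $(-1)$-curve that meets $D$.

The weighted dual graph $\Phi$ of $\Delta$, with the components of $D$ labelled, is a *diagram of type $\rho$*. By (S1) it determines the pair $(X,D)$. We put $W_\Phi=W(X,D)$.

The components of $\Delta$ outside $D$ are called *extra curves*. An extra curve that meets $D$ exactly once is a *leaf*. The proper transform of $G_l$ is the *root* of its fibre. The three sections are attached to the root through three different points. This characterizes the root, and shows that it meets at least three other components of $\Delta$.

We use the elementary properties of a reducible fibre of a ruled surface:

* It is a tree, and every proper subset of its components is negative definite.
* Two $(-1)$-components meet only if they form the whole fibre.
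* A $(-1)$-component has either one neighbour in the fibre, or two neighbours and multiplicity at least $2$.
* The fibre can be contracted onto any component of multiplicity one.

Call a reducible fibre *heavy* if its root lies in $D$, and *light* otherwise.

**Light fibres.** The root $G$ is a $(-1)$-curve, so it was blown up exactly once. The centre lies on some $S_i$. Otherwise the fibre would contain no tail, so it would consist of $G$ and a second $(-1)$-curve disjoint from $D$. We call $i$ the *colour* of the fibre.

The other two sections meet $G$, so the only tail that the fibre can contain is $T_i$. If it contains no tail, it consists of two $(-1)$-curves. In either case, its extra curves other than $G$ are leaves on the $i$-th arm.

It follows that no extra curve meets all three sections, since such a curve would be the root of a light fibre.

**Heavy fibres.** Suppose that the fibre contains $t\geq1$ tails. Its extra curves are pairwise disjoint. Since the fibre is a tree, exactly $t-1$ of them have two neighbours in it. These join different tails and meet no section.

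Each of the $3-t$ sections with no tail in this fibre meets an extra curve. These curves are distinct, because a component meeting two sections is the root. All remaining extra curves are leaves. Therefore:

> **(H)** A heavy fibre has exactly two extra curves that are not leaves, and each of them meets two different arms.

Every reducible fibre lowers some $S_i^2$, so there are at most $\sum a_{i1}$ such fibres. A tail component of square $-a$ meets at most $a$ extra curves. Hence there are finitely many diagrams of each type. If the reducible fibre $f$ contains $\nu_f$ extra curves, then counting components gives
$$b_2(W_\Phi)=\sum_f(\nu_f-1)-2.\tag{3.2}$$

**Proposition 3.2.** *Let $(X,D)$ be a symplectic pair such that $D$ is a star of type $\rho$ and $W(X,D)$ is minimal. Then $(X,D)$ is deformation equivalent to the complex pair of a diagram.*

*Proof. Step 1: the fibres.* By McDuff's theorem [McD], $X$ is a blow-up of a sphere bundle with fibre $F$. The base is a sphere because $S_1\cdot F=1$. So $F^\perp\subset H_2(X)$ has a basis $F,e_1,\dots,e_N$, where the $e_k$ are pairwise orthogonal and both $e_k$ and $F-e_k$ are exceptional classes. For every tame $J$, the exceptional classes are represented by stable $J$-curves of genus zero, and such a curve of class $F$ passes through every point [McD, We].

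Choose a tame $J$ that makes $D$ holomorphic and is generic off $D$. Then every simple $J$-sphere not contained in $D$ has $c_1\ge1$.

Call a simple $J$-sphere *vertical* if its class lies in $F^\perp$. Every $J$-curve meets $F$ nonnegatively, so all components of the stable curves above are vertical. In particular $S_1$ is not among them, and so $S_1\cdot e_k\ge0$ and $S_1\cdot(F-e_k)\ge0$. Replacing $e_k$ by $F-e_k$ where necessary, we may assume that $S_1\cdot e_k=0$.

Let $v=mF+\sum x_ke_k$ be a nonempty sum of vertical spheres, with repetitions allowed. Then $m=v\cdot S_1\ge0$, and
$$p(v):=1+\tfrac12(v^2+K\cdot v)=1-m-\tfrac12\sum x_k(x_k+1)\le0.\tag{3.3}$$
Indeed, $p(v)=1$ would force $m=0$ and all $x_k\in\{0,-1\}$, so that $v$ would have nonpositive area. (Compare [LZ].)

By adjunction, vertical spheres are therefore embedded. For a connected union of $r$ distinct vertical spheres, (3.3) says that their pairwise intersection numbers sum to at most $r-1$. So the union is a tree, with transverse intersections and no triple points.

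Call the image of a stable curve of class $F$ a *fibre*. By positivity of intersections, a vertical sphere that meets a fibre is contained in it. So the fibres partition $X$ and contain all vertical spheres.

A component of a reducible fibre has negative square, because it is orthogonal to $F$ and meets another component. By genericity it is a tail component or a $(-1)$-sphere. Disjoint curves of negative square are independent in homology, so there are finitely many reducible fibres. Their components, together with $F$, span $F^\perp$.

Each $S_i$ meets each fibre once, transversally, in a component of multiplicity one. Hence the union $\Delta$ of $D$ and the reducible fibres is a divisor. Its components outside $D$ are $(-1)$-spheres, and they meet $D$ because $W(X,D)$ is minimal.

*Step 2: blowing down.* Let $E$ be a $(-1)$-component of a reducible fibre. It has at most two neighbours in that fibre, since three neighbours would give $p(C_1+C_2+C_3+3E)=1$. Its multiplicity is the sum of the multiplicities of its neighbours.

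Since $K\cdot F=-2$, the multiplicities of the $(-1)$-components of the fibre add up to at least $2$. There are two possibilities.

* Some $(-1)$-component has multiplicity at least $2$. It meets no section.
* There are two $(-1)$-components of multiplicity one. Each has a single neighbour in the fibre, and one of them meets at most one of the *three* sections.

In both cases we find a $(-1)$-sphere that meets at most two other components of $\Delta$, at most one of them a section. Blow it down. The image of $\Delta$ is a divisor, and the sections remain disjoint. Inequality (3.3) persists for sums of fibre components, by pulling back. We can therefore continue until every fibre is irreducible.

*Step 3: the grid.* The resulting manifold $X_0$ has $b_2=2$. So $S_i-S_j$ is a multiple of $F$, which gives $S_i^2+S_j^2=0$ for $i\ne j$. Thus all $S_i^2=0$, and $X_0\cong S^2\times S^2$.

Choose a tame $J$ making the image of $\Delta$ holomorphic. Every $J$-curve meets $F$ and $S_1$ nonnegatively, so neither of these classes can split. By Gromov [Gr], the spheres in these two classes form transverse foliations. They identify $X_0$ with $\mathbb P^1\times\mathbb P^1$ and the image of $\Delta$ with a grid.

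The symplectic form is positive on both foliations. So the line segment joining it to a product form consists of symplectic forms for which the grid is symplectic. Reversing Step 2 and applying (S1) completes the proof. ∎

## 4. Proof of Theorem A(1) and A(2)

**Lemma 4.1.** *Let $(X,D)$ be the pair of a diagram. The classes of the extra curves are exactly the classes $v\in H_2(X)$ such that*

* *$v^2=-1$ and $v\cdot F=0$;*
* *$v\cdot C\ge0$ for every component $C$ of $D$;*
* *$v\cdot S_i=0$ for some $i$.*

*In particular, no class of square $-1$ is orthogonal to all components of $D$, and $W_\Phi$ is minimal.*

*Proof.* Extra curves satisfy these conditions. Conversely, let $v$ satisfy them. Contract each fibre onto the component that meets $S_i$. The total transforms $e_k$ of the exceptional curves form an orthogonal basis of $\{F,S_i\}^\perp$ with $e_k^2=-1$. Hence $v=\pm e_k$ for some $k$.

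Suppose that $v=e_k$. The proper transform $E_k$ of the $k$-th exceptional curve has $v\cdot E_k=-1$, so it is extra. Then $E_k^2=-1$, and so $v=[E_k]$.

Suppose that $v=-e_k$. The $k$-th centre lies on a fibre component whose proper transform $C$ has $v\cdot C=-1$. So $C$ is extra and $C^2=-1$. An exceptional curve that is blown up again has square at most $-2$. Therefore $C$ is the uncontracted component of its fibre and was blown up exactly once, which gives $[C]=F+v$. Then $C$ meets all three sections, which is impossible.

The last assertion follows because every extra curve meets $D$. ∎

Thus a diagram is determined by the lattice $H_2(X)$ together with the classes of the components of $D$. By Proposition 3.2, diagrams correspond bijectively to deformation classes of pairs of type $\rho$ with minimal filling.

Take $\rho$ as in (3.1). Successively contracting the first $b-3$ curves of the first arm does not change the filling. It produces the star with $F^2=b-3$ whose arms are the expansions of $\alpha_i/(\alpha_i-\beta_i)$. The group $\operatorname{Aut}\Gamma$ acts on pairs with this star by relabelling identical arms, and so it acts on diagrams. For $b=3$ the action simply permutes the labels of the arms in a diagram.

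*Proof of A(1).* By (S2), Proposition 3.2 and Lemma 4.1, the minimal fillings are exactly the $W_\Phi$. Diagrams in the same orbit give equivalent fillings, and equivalent fillings are homeomorphic by an orientation-preserving map.

For the remaining implication we follow the approach of [Li, NP]. Let $h\colon W_\Phi\to W_\Psi$ be an orientation-preserving homeomorphism. Its restriction to $Y$ is isotopic to a map preserving the Seifert fibration [Sc, BoOt, Mc]. This map permutes the singular fibres by an element of $\operatorname{Aut}\Gamma$, and multiplies their orientations by a common sign $\varepsilon$. After changing $\Psi$ within its orbit, we may assume that the permutation is trivial. The singular fibres generate $H_1(Y)\cong H^2(Y)$, so $h$ acts on this group as $\varepsilon$.

Since $H^1(Y)=0$, the Mayer–Vietoris sequence gives
$$H^2(X)=\ker\big(H^2(W)\oplus H^2(N)\to H^2(Y)\big).$$
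Hence $(\varepsilon h^*,\mathrm{id})$ defines an isometry between the lattices of the two closed manifolds. It preserves the class of each component of $D$. By Lemma 4.1, $\Phi=\Psi$. ∎

*Proof of A(2).* Let $(X,D)$ be the complex pair of a diagram. An irreducible curve disjoint from $F$ is a smooth fibre, a tail component or an extra curve. So every curve meets $D$, and Lemma 2.1 applies. ∎

This last argument applies to diagrams of every type $\rho$.

## 5. Proof of Theorem A(3)

**Lemma 5.1.** *A plumbing tree with weights $-b_u$, where $b_u\ge\max(2,\deg u)$, has no class of square $-1$.*

*Proof.* For $v=\sum x_uu$ we have
$$-v^2=\sum_{\text{edges }uw}(x_u-x_w)^2+\sum_u(b_u-\deg u)x_u^2 .$$
If $x$ is a nonzero constant, this is at least $\sum(b_u-\deg u)\ge2$. If $x$ is not constant and $v^2=-1$, then $x$ changes across exactly one edge and vanishes at every end of the tree. Each side of that edge contains an end, so $x=0$, a contradiction. ∎

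In particular, $P$ is a minimal filling.

### The standard diagram

Suppose that all reducible fibres of $\Phi$ are light, and consider the *other* projection $X\to\mathbb P^1$. Its fibre containing $S_i$ consists of the $i$-th arm and the leaves on that arm. Contracting these leaves turns the arm into a complete fibre, which is a chain with squares $-k_{i1},\dots,-k_{i\ell_i}$.

Call $\Phi$ *standard* if all its reducible fibres are light and $k_{ij}\ne1$ whenever $1<j<\ell_i$.

**Lemma 5.2.** *There is at most one standard diagram of type $\rho$, and it satisfies $b_2(W_\Phi)=b_2(P)$.*

*Proof.* A chain that is a complete fibre and has no interior $(-1)$-curve is $(0)$, $(1,1)$ or $(1,2,\dots,2,1)$. This follows by induction, contracting a $(-1)$-curve at an end. So the $k_{ij}$ are determined, and the $j$-th component of the $i$-th arm carries $a_{ij}-k_{ij}$ leaves.

Each leaf on $S_i$ lies in its own two-component light fibre. Once the leaves are contracted, $T_i$ can be contracted starting from its far end. So the first component of $T_i$ is the first exceptional curve in its fibre, and it is the component that meets the root. This determines $\Phi$.

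The $i$-th arm carries $\lambda_i=2+\sum_j(a_{ij}-2)$ leaves. Counting components in the other ruling gives $b_2(W_\Phi)=1+\sum_i(\lambda_i-1)$.

If $a_{i1}\ge2$, then $\lambda_i-1$ is the length of the dual continued fraction by Riemenschneider's point rule, so it is the length of the $i$-th leg of $\Gamma$. Replacing an arm $(1,a,\dots)$ by $(a-1,\dots)$ changes neither $\lambda_i$ nor the leg. Finally, the arm $(1)$ has $\lambda_i=1$ and an empty leg. So $b_2(W_\Phi)$ is the number of vertices of $\Gamma$. ∎

### Finding a rational homology ball

**Proposition 5.3.** *Let $(X,D)$ be the pair of a diagram that is not standard. Then there is a complex pair $(X',D')$, with $X'$ rational and $D'$ a tree containing $F$, such that:*

**(a)** *After a deformation, $X'=N'\cup B$, where $N'$ is a concave regular neighbourhood of $D'$ and $B$ is a rational homology ball. Moreover $B$ is equivalent to a Milnor fibre of a singularity whose minimal resolution graph is a nonempty chain, or has three legs and central weight at most $-3$.*

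**(b)** *The pair $(X,D)$ is obtained from $(X',D')$ by adding parallel copies, blowing up points of the divisor away from $F$, and forgetting components. No component of $D'$ is forgotten.*

*Proof.* We use two operations on reducible fibres.

To *discard* a fibre, contract it onto its root and then forget the root.

To *prune* a heavy fibre, contract a chosen set of its leaves, and then contract tail components of square $-1$ one at a time until none is left. We check that this is well behaved.

As long as the fibre contains its root and the two curves of (H), it has at least three components. So a tail component of square $-1$ meets no extra curve. It therefore meets only its neighbours in its own arm, of which there are at most two. In particular it is not the root. Contracting it leaves the arm a chain and does not affect the remaining extra curves. Thus pruning preserves the root, the two curves of (H), and the leaves that we chose to keep. At the end, all tail components have square at most $-2$.

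Both operations are reversed by the moves in (b). Their result is a diagram $\Phi'$ of some type $\rho'$, provided that every $S_i$ still has negative square. In that case $W_{\Phi'}$ is a Milnor fibre by Section 4. The corresponding graph has at most three legs and central weight $-\sum\lceil\rho'_i\rceil\le-3$. By (3.2), it therefore suffices in Cases 1–3 to arrange that
$$S_i^2<0\ \text{ for } i=1,2,3,\qquad\text{and}\qquad\sum_f(\nu_f-1)=2 .$$

Note that if the root $G$ of a heavy fibre lies in $T_i$, then $G$ is disjoint from $S_j$ for $j\ne i$. So the point $G\cap S_j$ of the grid has been blown up, and $S_j^2<0$. This remains true after pruning.

*Case 1: there are at least two heavy fibres.* Keep two of them, prune all their leaves, and discard all other reducible fibres. The two roots lie in different tails, so all three sections have negative square. By (H), each remaining fibre has $\nu_f=2$.

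In Cases 2 and 3 there is exactly one heavy fibre $f$. Renumber the arms so that its root $G$ lies in $T_1$. Then $S_2^2$ and $S_3^2$ stay negative as long as we keep $f$.

*Case 2: there is a light fibre $g$ of colour $1$.* Since $T_1\subset f$, the fibre $g$ contains no tail, and so $\nu_g=2$. Keep $f$ and $g$, prune all leaves of $f$, and discard the other fibres. Then $\nu_f=2$, and $g$ makes $S_1^2$ negative.

*Case 3: there is no light fibre of colour $1$.* Since $S_1^2<0$, the point $G\cap S_1$ has been blown up. Among the curves over this point there is a $(-1)$-curve $E$, which must be extra. For $j=2,3$, the tail $T_j$ either has no component in $f$ or lies over $G\cap S_j$. So $E$ misses the second and third arms, and it is a leaf by (H).

Prune all leaves of $f$ except $E$, and discard all other fibres. Then $\nu_f=3$. Since $E$ survives, the point $G\cap S_1$ is still blown up, and $S_1^2<0$.

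*Case 4: all reducible fibres are light.* Since the diagram is not standard, we may renumber so that an interior component $C$ of the first arm has $k_{1j}=1$. As $a_{1j}\ge2$, there is a leaf $E$ on $C$.

Undo all blow-ups over $S_2$ and $S_3$, and contract all leaves on the first arm except $E$. Let $X'$ be the resulting surface and $A$ the image of the first arm. Put
$$H=S_2,\qquad D'=H\cup F\cup A .$$
Then $H^2=0$, and $S_3$ is a parallel copy of $H$. So (b) holds.

The curve $A\cup E$ is the only reducible fibre of the ruling of $X'$ with fibre $H$. Hence $A$ is negative definite, and $b_2(X')=\ell_1+2$ equals the number of components of $D'$.

Now blow up $H\cap F$, contract the proper transform of $H$, and call the new fibre $H$ again. This lowers $F^2$ by one. After enough repetitions the chain $F\cup A$ is negative definite, so the divisor is a star with centre $H$ and a single arm. Its components span the rational second homology, so it meets every curve. By Lemma 2.1, its filling $B$ is a rational homology ball and is a Milnor fibre of a cyclic quotient singularity.

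This singularity is not a smooth point. The multiplicity $m$ of $E$ in its fibre equals that of $C$, and $m\ge2$ because $C$ becomes an interior $(-1)$-curve when $E$ is contracted. When $[E]$ is expressed in terms of the components of the star, the coefficient of $H$ is $1/m$. So these components span a proper sublattice of the second homology, and $H_1(\partial B)\ne0$.

Reversing the blow-ups and blow-downs at $H$ inside the cap gives (a). ∎

### The rational blow-up is minimal

Replacing a rational homology ball by a plumbing can create exceptional spheres. The next proposition shows that this does not happen for the balls just found.

**Proposition 5.4.** *If $\Phi$ is not standard, then $W_\Phi$ is equivalent to a rational blowdown of a minimal filling $\widetilde W$ with $b_2(\widetilde W)>b_2(W_\Phi)$.*

*Proof.* Perform the operations of Proposition 5.3(b) in the interior of $N'$. This gives $X=\widehat N\cup B$, where $\widehat N$ is a blow-up of $N'$ containing $D$ in its interior. By (S2), $W_\Phi=U\cup B$, where $U$ is constructed from $(\widehat N,D)$ alone.

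Let $P'$ be the minimal resolution of the singularity in Proposition 5.3(a). It has the same convex boundary as $B$. After rescaling and inserting a collar, we can form
$$\widetilde W=U\cup P',\qquad X''=N'\cup P',\qquad\widetilde X=\widehat N\cup P'.$$
Then $\widetilde W=W(\widetilde X,D)$. The filling $W_\Phi$ is its rational blowdown along $P'$, and $b_2(\widetilde W)=b_2(W_\Phi)+b_2(P')$.

Suppose that $\widetilde W$ is not minimal. Then some $v\in H_2(\widetilde X)$ of square $-1$ is orthogonal to all components of $D$. We work modulo torsion. Since $\widetilde X$ is a blow-up of $X''$, we can write
$$v=v''+\sum x_ke_k,\qquad v''\in H_2(X''),$$
where the exceptional classes $e_k$ are supported in $\widehat N$ and orthogonal to $F$.

We have $b^+(X'')=b^+(N')=1$, $F^2=0$ and $v''\cdot F=0$. Hence $(v'')^2\le0$, with equality only if $v''$ is a multiple of the primitive class $F$. This leaves two cases.

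* *All $x_k$ vanish.* The proper transform of $D'$ lies in $D$, so $v''$ is orthogonal to all components of $D'$. It therefore comes from $H_2(P')$. This contradicts Lemma 5.1.
* *We have $v=mF\pm e_k$ for some integer $m$.* This class is supported in $\widehat N$. So it also defines a class in $H_2(X)$ of square $-1$ that is orthogonal to all components of $D$. This contradicts Lemma 4.1. ∎

*Proof of A(3).* Start with any minimal filling, and apply Propositions 3.2 and 5.4 repeatedly. Each step increases $b_2$, and there are only finitely many diagrams. So the process ends at the standard diagram, whose filling has second Betti number $b_2(P)$ by Lemma 5.2.

If we start with $P$ itself, no step can occur, since $b_2$ cannot increase. Hence the filling of the standard diagram is $P$. For an arbitrary minimal filling, reading the process backwards gives the required sequence of rational blowdowns. ∎

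**Example.** Let $Y=Y(-3;(3,1),(3,1),(3,1))$, which is not the link of a quotient singularity. Each arm is $(2,2)$.

Two tails cannot share a fibre: that fibre would be the chain $(-2,-1,-2)$, contradicting (H). So each tail $T_i$ lies in a fibre $(-1,-2,-1)$. If this fibre is light, it lowers $S_i^2$ by one. If it is heavy, it lowers the squares of the other two sections by one. Since all $S_i^2=-2$, the number of heavy fibres is $0$, $1$ or $3$.

There are thus five diagrams, in three orbits. So $Y$ has exactly three minimal fillings, with $b_2=4,3,1$. Proposition 5.3 obtains the second from the first by blowing down the chain $[4]$, and the third from the second by blowing down $[5,2]$.

## 6. Proof of Theorem B

Use the star $D$ with $F^2=1$, with $n$ arms given by $\alpha_i/(\alpha_i-\beta_i)$, and with $b-n-1$ further arms, each a single $(-1)$-sphere. We quote two results of Starkston.

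1. The pair of a minimal filling is obtained from an arrangement of $b$ symplectic lines in $\mathbb{CP}^2$ by blowing up points away from $F$. The lines are $F$ and the images of the first components of the arms. The exceptional components outside $D$ can be taken to be $(-1)$-spheres meeting $D$. The filling is determined by the pattern of blow-ups and the symplectic isotopy class of the arrangement. See [St1, St2] and the summary in [CP2, §2.2].

2. Suppose that one line $L\neq F$ meets all the remaining lines other than $F$ in at most two points. Then the incidences determine the symplectic isotopy class of the arrangement. See [St3, Lemma 3.4.5] and [PS, §1].

If $b\ge n+2$, some line $L$ becomes a $(-1)$-sphere of $D$, so it is blown up only twice. Since the arms are disjoint, every line other than $F$ passes through one of two points $q,q'\in L\setminus F$.

Now choose any distinct points $p_1,\dots,p_{b-1}$ on a complex line $F$. Take another complex line $L$ through $p_{b-1}$, and two points $q,q'\in L\setminus F$. Join each remaining $p_i$ to $q$ or $q'$, as in the given arrangement. All other intersections are double points, so this complex arrangement has the same incidences.

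Blowing up in the given pattern produces a complex pair $(X,D)$. By the two quoted results, its filling is the given one. A curve in $X$ disjoint from $F$ is exceptional, so it lies in $D$ or meets $D$. By Lemma 2.1, the filling is a Milnor fibre of $V_\delta$. Since the $p_i$ were arbitrary, $V_\delta$ can be any weighted homogeneous singularity with graph $\Gamma$. ∎
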